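\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mi}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Fano threefolds of Picard rank three]{On the K-stability of Fano threefolds of Picard rank three}
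\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Calabi problem for the Mori--Mukai families 3.2, 3.5, 3.6, 3.7 and 3.8. Firstly, for a Fano threefold fibred in del Pezzo surfaces, we bound the $\beta$-invariants of all valuations centred in a fibre by one number. This number compares the fibration with a semistable model obtained after base change. Secondly, we deduce that all smooth members of the families 3.2, 3.6 and 3.7 are K-stable. Thirdly, we show that all smooth members of the families 3.5 and 3.8 are K-semistable, and we determine the K-polystable ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Fano manifold admits a K\"ahler--Einstein metric if and only if it is K-polystable \cite{CDS, Tian}. The \emph{Calabi problem} asks for the K-polystable members in each of the 105 families of smooth Fano threefolds. General members were treated in \cite{ACC}. In Picard rank at least three, the list of open cases in \cite{CDF} consists of the families 3.2, 3.4--3.8 and 3.11. The family 3.4 was settled in \cite{CFKP}. The family 3.11 was studied in \cite{r3d28}, and its K-moduli space is the subject of \cite{CKSZ}.

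This paper concerns the other five families. Their members are as follows (see \cite{MM, ACC}).
\begin{itemize}
\item[3.2:] divisors of class $\mathcal{L}^2\otimes\sO(2,3)$ on the bundle $\pr(\sO\oplus\sO(-1,-1)^{\oplus 2})$ over $\pr^1\times\pr^1$, whose intersection with the tautological divisor in $|\mathcal{L}|$ is irreducible. The degree is $14$.
\item[3.6:] blowups of $\pr^3$ along a disjoint union of a line and an elliptic quartic curve. The degree is $22$.
\item[3.7:] blowups of a smooth $(1,1)$-divisor $W\subset\pr^2\times\pr^2$ along a smooth complete intersection of two members of $|-\frac12K_W|$. The degree is $24$.
\item[3.5, 3.8:] blowups $X_\varphi$ of $\pr^1\times\pr^2$ along $\{(\varphi(x),x)\mid x\in\Gamma\}$, where $\Gamma\subset\pr^2$ is a smooth conic and $\varphi\colon\Gamma\to\pr^1$ has degree $5$ (resp., $4$). The degree is $20$ (resp., $24$).
\end{itemize}
K-stability was proved under explicit generality conditions by Belousov--Loginov \cite{BL} for 3.2, by Denisova \cite{Den} for 3.5, and by Cheltsov \cite{Che} for 3.6. The papers \cite{BL, Che} expect these conditions to be unnecessary. For the expected answers in 3.5 and 3.8, see \cite[\S 7]{ACC}. We treat every smooth member.

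\begin{thm}\label{main1}
All smooth Fano threefolds in the families 3.2, 3.6 and 3.7 are K-stable. In particular, they admit K\"ahler--Einstein metrics.
\end{thm}

\begin{thm}\label{main2}
Every smooth Fano threefold $X_\varphi$ in the families 3.5 and 3.8 is K-semistable. More precisely:
\begin{enumerate}
\item if $\varphi$ has no totally ramified point, then $X_\varphi$ is K-stable;
\item if $\varphi$ has exactly one, then $X_\varphi$ is not K-polystable;
\item if $\varphi$ has two, then $X_\varphi$ is K-polystable and not K-stable.
\end{enumerate}
\end{thm}

The case (3) is known \cite{ACC}; it follows from our estimates with no extra work.

Each of the five families has a del Pezzo fibration $X\to\pr^1$. The papers \cite{BL, Den, Che} apply Abban--Zhuang's method \cite{AZ} to the fibres, and the resulting bound fails when a fibre $F$ is too singular. We apply adjunction instead on another model of the fibration, whose special fibre is semistable for the relevant graded linear series. The change of model costs a constant $\kappa$, called the defect, which does not depend on the valuation.

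\begin{thm}[{see Theorem \ref{criterion} for the precise statement}]
If $F$ admits a balanced replacement of defect $\kappa$, then
\[
A_X(v)-S_X(v)\geq\bigl(1-S_X(F)-\kappa\bigr)\,v(F)
\]
for every divisorial valuation $v$ centred in $F$.
\end{thm}

In our examples, $\kappa$ is controlled by orders of discriminants or by ramification indices, and these are bounded because $X$ is smooth. Thus no classification of singular fibres is needed.

The comparison of two models is a variant of the principle that a semistable filling minimizes the CM degree (cf.\ \cite{WX, BX, Xu}). For stability thresholds of graded linear series and of weighted collections of them, and for the formulas computing them along flags, we use \cite{AZ, ACC, coupled}.

We work over $\C$, and refer to \cite{KM} for singularities of pairs, inversion of adjunction and the connectedness theorem. We set $x_+:=\max\{x,0\}$ and $\beta(v):=A_X(v)-S_X(v)$. We use the following criteria for a Fano manifold $X$.
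\begin{itemize}
\item $X$ is K-semistable (resp., K-stable) if $\beta(v)\geq0$ (resp., $\beta(v)>0$) for all divisorial valuations $v$ \cite{Fuj, Li}.
\item If $G\subset\Aut(X)$ is reductive and $\beta(v)>0$ for all $G$-invariant divisorial valuations $v$, then $X$ is K-polystable \cite[Corollary 4.14]{Zhu}.
\end{itemize}

\section{Balanced surfaces}

Throughout, $n\colon[0,\tau]\to[0,1]$ is one of the following functions:
\[
\text{(I) } \tau=2,\ n(u)=(u-1)_+;\quad
\text{(II) } \tau=1,\ n(u)=(2u-1)_+;\quad
\text{(O) } \tau=1,\ n=0.
\]
For integers $m>0$ and $0\leq j\leq\tau m$, the number $n_{m,j}:=m\,n(j/m)$ is an integer.

\begin{definition}
A \emph{marked surface} $(Y,B)$ is a del Pezzo surface $Y$ with Du Val singularities together with an effective Cartier divisor $B$, such that $L_u:=-K_Y-n(u)B$ is nef for $u\leq\tau$ and big for $u<\tau$. For a divisorial valuation $w$ over $Y$, set
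\[
\Sigma^\circ(w):=\frac{\int_0^\tau L_u^2\cdot S(L_u;w)\,du}{\int_0^\tau L_u^2\,du},\qquad
\bar n:=\frac{\int_0^\tau L_u^2\cdot n(u)\,du}{\int_0^\tau L_u^2\,du},
\]
and $\Sigma(w):=\Sigma^\circ(w)+\bar n\,w(B)$. We call $(Y,B)$ \emph{balanced} (resp., \emph{strictly balanced}) if $\Sigma(w)\leq A_Y(w)$ (resp., $\Sigma(w)<A_Y(w)$) for all $w$.
\end{definition}

The function $\Sigma$ is the $S$-invariant of the bigraded linear series
\[
W_{m,j}:=H^0(Y,-mK_Y-n_{m,j}B)\subset H^0(Y,-mK_Y).
\]
Choose a basis of $W_{m,j}$ for each $j$, add the divisors of all these sections of $-mK_Y$, and divide by $m\sum_j\dim W_{m,j}$. The result $D\sim_\Q-K_Y$ is an \emph{$m$-basis type divisor}. We recall two facts from \cite[\S\S 2--3]{AZ} and \cite[\S 4 and Proposition 10.2]{coupled}.
\begin{itemize}
\item We have $w(D)\leq\Sigma(w)+o(1)$ as $m\to\infty$, with asymptotic equality if the bases are compatible with $w$. The bases can be chosen compatible with any two filtrations.
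\item If $(Y,B)$ is balanced and $0<\varepsilon<1$, then for $m\gg0$ the pair $(Y,(1-\varepsilon)D)$ is klt for every $m$-basis type divisor $D$.
\end{itemize}

Let $Z$ be a smooth irreducible curve on the minimal resolution of $Y$, and let $L_u-rZ=P+N$ be the Zariski decomposition there. We write $\E$ for the mean with respect to the probability measure
\[
\frac{2(P\cdot Z)\,dr\,du}{\int_0^\tau L_u^2\,du}
\]
on the region where $r\geq0$ and $L_u-rZ$ is big.

\begin{lemma}[{\cite[Theorem 3.2]{AZ}, \cite[\S 1.7]{ACC}, \cite[Corollary 9.1 and Theorem 12.3]{coupled}}]\label{flag}
Take $p\in Z$ and $c\in\{0,\bar n\}$, and write $cB=c_ZZ+B'$ with $Z\not\subset\operatorname{Supp}B'$. Set
\[
\sigma_1:=\E[r],\qquad\sigma_2(p):=\E\left[\tfrac12(P\cdot Z)+(N\cdot Z)_p\right].
\]
Then $\Sigma^\circ(\ord_Z)=\sigma_1$. If the centre of $w$ contains $p$, then
\[
\Sigma^\circ(w)+c\,w(B)\leq\max\bigl\{\sigma_1+c_Z,\ \sigma_2(p)+(B'\cdot Z)_p\bigr\}\cdot A_Y(w).
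\]
\end{lemma}

In the case (I), all the means needed below reduce to
\begin{equation}\label{moments}
\int_0^2(1-n(u))^i\,du=2,\ \tfrac32,\ \tfrac43,\ \tfrac54\qquad(i=0,1,2,3).
\end{equation}

\section{Balanced replacements}

Let $X$ be a smooth Fano threefold, let $\pi\colon X\to\pr^1$ be a del Pezzo fibration, and let $M\subset X$ be a prime divisor dominating $\pr^1$. Assume that a general fibre, together with the restriction of $M$, is a marked surface. The numbers $L_u^2$ are computed on such a fibre.

Fix $o\in\pr^1$. Let $F:=\pi^*o$, let $R$ be the local ring at $o$, let $t\in R$ be a uniformizer, and let $K$ be the fraction field of $R$. We have free $R$-modules
\[
\Lambda_{m,j}:=H^0(X_R,-mK_{X_R/R}-n_{m,j}M)\subset H^0(X_R,-mK_{X_R/R}).
\]
Their ranks are $\rho_{m,j}=\frac12m^2L_{j/m}^2+O(m)$ by Riemann--Roch. Set $N_m:=\sum_j\rho_{m,j}$.

\begin{definition}
(1) For a divisorial valuation $v$ whose centre meets $F$, set
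\[
\Sigma_o(v):=\limsup_{m\to\infty}\frac1{mN_m}\sum_j\ \sup\sum_{i=1}^{\rho_{m,j}}v(g_i),
\]
where the supremum is over the $R$-bases $\{g_i\}$ of $\Lambda_{m,j}$, regarded as sections of $-mK_{X_R/R}$.

(2) We say that $(M,n)$ is \emph{exhaustive} if
\begin{itemize}
\item $H^0(X,-mK_X-jF)=0$ for $j>\tau m$,
\item for $j\leq\tau m$, every section of $-mK_X-jF$ vanishes along $M$ to order at least $n_{m,j}$, and
\item $(-K_X)^3=3\int_0^\tau L_u^2\,du$.
\end{itemize}
In this case we set $s:=\frac3{(-K_X)^3}\int_0^\tau uL_u^2\,du$.
\end{definition}

\begin{lemma}\label{reduce}
If $(M,n)$ is exhaustive and the centre of $v$ meets $F$, then
\[
S_X(v)\leq s\,v(F)+\Sigma_o(v).
\]
\end{lemma}

\begin{proof}
Choose a basis of $H^0(X,-mK_X)$ compatible with $v$ and with the filtration by the subspaces $H^0(X,-mK_X-jF)$. Trivialize $K_{\pr^1}$ at $o$. The basis elements of order exactly $j$ have the form $t^jg$ with $g\in\Lambda_{m,j}$, and these $g$ are linearly independent modulo $t\Lambda_{m,j}$. Complete them to an $R$-basis $\{g_{j,i}\}$. Since $v\geq0$ on $\Lambda_{m,j}$, the sum of the values of $v$ on the original basis is at most
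\[
v(t)\sum_jj\rho_{m,j}+\sum_{j,i}v(g_{j,i}).
\]
The volume condition gives $h^0(X,-mK_X)/N_m\to1$. Divide by $mN_m$ and let $m\to\infty$.
\end{proof}

The same count shows that $s=S_X(F)$ for a general fibre $F$.

Let $K'/K$ be a finite extension and let $R'\subset K'$ be a discrete valuation ring dominating $R$, with uniformizer $t'$. We normalize its valuation by $\ord t=1$, and we tacitly extend scalars from $R$ to $R'$. For lattices $\Lambda$, $\Lambda'$ in the same $K'$-vector space, let $\ind\Lambda$ be the order of the determinant of a basis of $\Lambda$ with respect to a basis of $\Lambda'$. Set $\mi\Lambda:=\ind\Lambda/\rk\Lambda$. The reference lattice always carries a prime. The following rules are elementary.
\begin{itemize}
\item We have $\mi{\Lambda_1\otimes\Lambda_2}=\mi{\Lambda_1}+\mi{\Lambda_2}$ and $\mi{\Sym^i\Lambda}=i\mi\Lambda$.
\item The index is additive in a sequence which is exact for both the primed and the unprimed lattices.
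\item If an isomorphism of lines maps $\Lambda_1$ onto $a\Lambda_2$ and $\Lambda_1'$ onto $a'\Lambda_2'$, then
\begin{equation}\label{lines}
\mi{\Lambda_1}-\mi{\Lambda_2}=\ord a-\ord a'.
\end{equation}
\end{itemize}

\begin{definition}
A \emph{balanced replacement} of $F$ consists of
\begin{itemize}
\item a flat projective family $\sY\to\Spec R'$ with a relative effective Cartier divisor $\sB$, whose special fibre $(Y,B)$ is a balanced marked surface, and
\item an isomorphism $(\sY,\sB)_{K'}\simeq(X,M)_{K'}$.
\end{itemize}
The isomorphism puts $\Lambda_{m,j}$ and $\Lambda'_{m,j}:=H^0(\sY,-mK_{\sY/R'}-n_{m,j}\sB)$ in the same vector space. The \emph{defect} of the replacement is
\[
\kappa:=\limsup_{m\to\infty}\frac1{mN_m}\sum_j\ind\Lambda_{m,j}.
\]
\end{definition}

The next proposition does not require exhaustiveness.

\begin{proposition}\label{replace}
If $F$ has a balanced replacement of defect $\kappa$, then
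\[
\Sigma_o(v)\leq A_X(v)-1+\kappa
\]
for every divisorial valuation $v$ with $v(F)=1$.
\end{proposition}

\begin{proof}
\noindent\underline{\textbf{Step 1}}\\
Since $K$ is algebraically closed in $\C(X)$, we can extend $v$ to a divisorial valuation $v'$ over $\sY$ restricting to $\ord$ on $K'$. Put $A':=A_{\sY,Y}(v')$.

A nonzero section $g$ of $-mK_{X_{K'}}$ has two orders along $v'$. The order $v(g)$ is computed with a local generator of $-mK_{X_R/R}$, and the order $v_{\sY}(g)$ with one of $-mK_{\sY/R'}$. We claim that
\begin{equation}\label{crepant}
m(A_X(v)-1)-v(g)=mA'-v_{\sY}(g).
\end{equation}
Define the logarithmic order of a rational $m$-canonical form $\theta$ along $c\ord_E$ to be $c(\ord_E\theta+m)$. By the Hurwitz formula, it is unchanged under finite extensions of function fields. The left side of \eqref{crepant} is the logarithmic order of $g^{-1}(dt/t)^m$, and the right side is that of $g^{-1}(dt'/t')^m$. These forms differ by a unit of $R'$, which proves the claim.

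\noindent\underline{\textbf{Step 2}}\\
We show that for any $R$-basis $\{g_i\}$ of $\Lambda_{m,j}$ there is an $R'$-basis $\{h_i\}$ of $\Lambda'_{m,j}$ with
\begin{equation}\label{gauss}
\sum_iv_{\sY}(g_i)\leq\ind\Lambda_{m,j}+\sum_iv_{\sY}(h_i).
\end{equation}
For a $K'$-basis, consider $\Theta:=\sum_iv_{\sY}(g_i)-\ord\det(g_i)$, the determinant being taken with respect to $\Lambda'_{m,j}$. Rescaling the $g_i$ does not change $\Theta$, so we may assume that they lie in $\Lambda'_{m,j}$.

If they do not generate it, then $\sum c_ig_i\in t'\Lambda'_{m,j}$ for some $c_i\in\C$, not all zero. Among the $g_i$ with $c_i\neq0$, replace one of smallest order by $t'^{-1}\sum c_ig_i$. This does not decrease $\Theta$, and it lowers the nonnegative number $\ord\det$ by $\ord t'$. After finitely many steps we reach a basis of $\Lambda'_{m,j}$ satisfying \eqref{gauss}.

\noindent\underline{\textbf{Step 3}}\\
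Let $\sD$ be the sum of the divisors of the $h_i$, over all $i$ and $j$, divided by $mN_m$. By Kawamata--Viehweg vanishing, $\Lambda'_{m,j}/t'\Lambda'_{m,j}=W_{m,j}$. Hence $\sD|_Y$ is an $m$-basis type divisor.

Fix $0<\varepsilon<1$. For $m\gg0$, independently of the bases, inversion of adjunction shows that $(\sY,Y+(1-\varepsilon)\sD)$ is plt. Thus $v'(\sD)\leq A'/(1-\varepsilon)$. By \eqref{crepant} and \eqref{gauss},
\[
\Sigma_o(v)\leq A_X(v)-1-A'+\kappa+\frac{A'}{1-\varepsilon}.
\]
Now let $\varepsilon\to0$.
\end{proof}

We call a divisorial valuation \emph{horizontal} if its centre dominates $\pr^1$. Since $\bar K\simeq\C$ as fields, our results on complex surfaces apply to the geometric generic fibre.

\begin{thm}\label{criterion}
Assume that $(M,n)$ is exhaustive.
\begin{enumerate}
\item If $F$ has a balanced replacement of defect $\kappa$, then $\beta(v)\geq(1-s-\kappa)v(F)$ for every divisorial valuation $v$ centred in $F$.
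\item If $(X,M)_{\bar K}$ is strictly balanced, then $\beta(v)>0$ for every horizontal $v$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) follows from Lemma \ref{reduce} and Proposition \ref{replace}. For (2), extend $v$ to a divisorial valuation $w$ over $X_{\bar K}$. It has log discrepancy $A_X(v)$. An $R$-basis of $\Lambda_{m,j}$ is a $\bar K$-basis of $W_{m,j}$, so $S_X(v)\leq\Sigma_o(v)\leq\Sigma(w)<A_X(v)$.
\end{proof}

\section{Fibrations of degree five}

In this section, $n$ is of type (I). Let $Y$ be the blowup of $\pr^2$ at four points in general position, with exceptional curves $E_1,\dots,E_4$. Let $h$ be the class of a line and $Q:=2h-\sum E_i$, so that $-K_Y=h+Q$. If $B\in|h|$ (resp., $B\in|Q|$), then
\[
L_u=ah+bQ,\qquad(a,b)=(1-n(u),1)\quad\bigl(\text{resp., }(1,1-n(u))\bigr).
\]
We have $L_u^2=a^2+4ab$. Thus $\int L_u^2\,du=\frac{22}3$ and $\bar n=\frac9{88}$ (resp., $8$ and $\frac7{48}$).

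\begin{proposition}\label{quintic}
For every $B\in|h|$ and every $B\in|Q|$, the marked surface $(Y,B)$ is strictly balanced.
\end{proposition}

\begin{proof}
Take $p\in Y$. Let $Z\ni p$ be a component of the member of $|Q|$ through $p$.

If this member is smooth, then $r\leq b+a/2$ and
\[
N=(r-b)_+\textstyle\sum_iE_i,\qquad P\cdot Z=2a-4(r-b)_+.
\]
Hence $\sigma_2(p)\leq\E[a]-\E[(r-b)_+]$.

Otherwise the member is $Z+Z'$ with, say, $Z=h-E_1-E_2$. Then $r\leq a+b$ and
\[
N=(r-a)_+Z'+(r-b)_+(E_1+E_2),\quad P\cdot Z=a+r-(r-a)_+-2(r-b)_+.
\]
The curves $Z'$, $E_1$, $E_2$ meet $Z$ transversally at distinct points.

Integrating with \eqref{moments}, we get the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|cccc|c}
B&Z&\E[a]&\sigma_1&\E[(r-a)_+]&\E[(r-b)_+]&\max_p\sigma_2(p)\\ \hline
h&\text{conic}&\frac{79}{88}&\frac{109}{176}&&\frac5{176}&\frac{153}{176}\\
h&\text{line}&\frac{79}{88}&\frac{73}{88}&\frac7{44}&\frac5{44}&\frac{73}{88}\\
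Q&\text{conic}&1&\frac9{16}&&\frac1{24}&\frac{23}{24}\\
Q&\text{line}&1&\frac{19}{24}&\frac5{48}&\frac5{32}&\frac{27}{32}
\end{array}
\]
If $B\in|h|$, then $B$ is a reduced normal crossing divisor, so $w(B)\leq A_Y(w)$. Lemma \ref{flag} with $c=0$ gives
\[
\Sigma(w)\leq\left(\tfrac{153}{176}+\tfrac9{88}\right)A_Y(w)<A_Y(w).
\]
If $B\in|Q|$, we use $c=\frac7{48}$. For a conic $Z$, we have $c_Z\leq\frac7{48}$ and $B'\cdot Z=0$. For a line $Z$, both $c_Z$ and $B'\cdot Z$ are at most $\frac7{48}$. All the resulting bounds are at most $\frac{27}{32}+\frac7{48}=\frac{95}{96}$.
\end{proof}

We next describe the fibrations. In both cases, $H$ is the pullback of the hyperplane class of $\pr^3$ or $\pr^2$.

In the family 3.6, let $\pi$ be given by the planes through the line, and let $M$ be the exceptional divisor over the line. Let $Q$ be the class of the quadrics through the quartic curve. Then $-K_X=2F+M+Q$, and $M$ cuts the class $h$ on a general fibre. The curves with $F\cdot\gamma=Q\cdot\gamma=0$ and $H\cdot\gamma=2$ cover $X$.

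In the families 3.8 and 3.5, let $\pi$ be the first projection and let $M\simeq\pr^1\times\Gamma$ be the strict transform. Then $-K_X=2F+M+H$. The general fibres of $X\to\pr^2$ have degree $2m-j$ against $-mK_X-jF$.

In all three families, $M$ is covered by curves with $F\cdot\gamma=-K_X\cdot\gamma=1$ and $M\cdot\gamma=-1$. Thus $|-mK_X-jF|$ has $(j-m)_+M$ as a fixed part. In 3.6, the residual class is $(2m-j)H+mQ$ for $j\geq m$. The covering curves above therefore show that the system is empty for $j>2m$. The volume condition holds for 3.6 and 3.8 by the values of $\int L_u^2\,du$ above. So $(M,n)$ is exhaustive for these two families, with $s=\frac{67}{88}$ and $s=\frac56$, respectively.

\begin{proposition}\label{defect5}
Let $X$ be in the family 3.6 $($resp., 3.8$)$, and let $C\to\pr^1$ be the degree four map induced by $\pi$ on the blown-up quartic curve $($resp., on the graph of $\varphi)$. Let $\mu\leq3$ be the sum of the numbers $e-1$, where $e$ runs over the ramification indices above $o$. Then $F$ has a balanced replacement with
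\[
\kappa\leq\frac{3\mu}{44}\qquad\left(\text{resp., }\kappa\leq\frac\mu{18}\right).
\]
\end{proposition}

\begin{proof}
\noindent\underline{\textbf{Step 1}}\\
The scheme $X_R$ is the blowup of $\pr^2_R$ along $C_R$, which is fibrewise a complete intersection of two conics. Let $V$ be the lattice of linear forms, and let $U\subset\Sym^2V$ be the rank two lattice generating the ideal $I$ of $C_R$. The divisor $M$ is defined by a form $\sigma\in V$ (resp., $\sigma\in U$).

Over some $K'$, the scheme $C_{K'}$ consists of four rational points, no three collinear. Choose coordinates in which they are the standard four points. These coordinates define $V'$, $U'$ and a constant family $\sY$ of smooth quintic del Pezzo surfaces. A primitive multiple $\sigma'$ of $\sigma$ defines $\sB$. By Proposition \ref{quintic}, this is a balanced replacement. Put
\[
\lambda:=\mi V,\qquad\omega:=\mi U-2\lambda,
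\]
and write $\mi\sigma$ for the index of $R'\sigma$ with respect to $R'\sigma'$.

\noindent\underline{\textbf{Step 2}}\\
For a basis $f,g$ of $U$, the discriminant of the binary cubic $\det(xf+yg)$ defines a map $(\det U)^{6}\to(\det V)^{8}$. It is classical that this discriminant equals, up to a unit, that of the quartic algebra $\sO(C_R)$ (see \cite{Bha, Wood}). As $C$ is smooth, its order is $\mu$. For the primed lattices it is a unit. Hence \eqref{lines} gives $12\omega=\mu$.

We claim that
\begin{equation}\label{sigma}
\mi\sigma\leq\lambda\deg\sigma.
\end{equation}
In 3.6, the line is disjoint from $C$, so the resultant of $f,g,\sigma$ is a unit. It has degrees $2,2,4$ in these forms, and it is integral for the primed lattices. Thus $4\mi U+4\mi\sigma\leq12\lambda$, that is, $\mi\sigma\leq\lambda-\omega$. In 3.8, the determinant of the smooth conic $\sigma$ is a unit, so $3\mi\sigma\leq6\lambda$.

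\noindent\underline{\textbf{Step 3}}\\
Write $mL_{j/m}=ph+cQ$ and $d:=p+2c=3m-n_{m,j}\deg\sigma$. Then
\[
\Lambda_{m,j}=\sigma^{n_{m,j}}\cdot(I^c)_d\otimes(\det V)^{-m},
\]
and we have an exact sequence
\begin{multline*}
0\to\det U\otimes\Sym^{c-1}U\otimes\Sym^{p-2}V\\
\to\Sym^cU\otimes\Sym^pV\to(I^c)_d\to0.
\end{multline*}
The same holds with primes. Therefore
\[
\ind\Lambda_{m,j}=\rho_{m,j}\,n_{m,j}\bigl(\mi\sigma-\lambda\deg\sigma\bigr)+c(c+1)(2p+1)\omega.
\]
By \eqref{sigma}, we obtain
\[
\kappa\leq\frac{12\omega}{(-K_X)^3}\int_0^2ab^2\,du.
\]
The right side is $\frac\mu{22}\cdot\frac32$ (resp., $\frac\mu{24}\cdot\frac43$).
\end{proof}

\section{Fibrations of degree four}

Again $n$ is of type (I). Let $\psi$ be a nonzero binary quintic on $\Gamma\simeq\pr^1$. Let $Y$ be the blowup of $\pr^2$ along the subscheme $(\psi=0)\subset\Gamma$, let $E$ be the exceptional Cartier divisor, and let $B=2h-E$ be the strict transform of $\Gamma$. With $b:=1-n(u)$, we have
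\[
L_u=h+bB,\qquad L_u^2=1+4b-b^2,\qquad\int_0^2L_u^2\,du=\frac{20}3.
\]
In particular, $(M,n)$ is exhaustive for the family 3.5, and $s=\frac{69}{80}$.

Filter $W_{m,j}$ by the order $i=ym$ along $B$, where $n_{m,j}\leq i\leq\frac32m$. Divide a section by the $i$-th power of the equation of $\Gamma$ and restrict it to $\Gamma$. This identifies the $i$-th graded piece with
\begin{equation}\label{piece}
\psi^{cm}\cdot H^0(\pr^1,\sO(dm)),\qquad c:=(1-y)_+,\quad d:=\min\{1+y,\ 6-4y\}.
\end{equation}
For $i<m$, surjectivity follows from vanishing for the nef divisor $-mK_Y-(i+1)B$. For $i\geq m$ it is clear, since no base condition remains.

After summing over $j$, the limiting density of $y$ is $\frac3{10}(1+y)^2$ on $[0,1]$ and $\frac35(6-4y)$ on $[1,\frac32]$. Hence
\begin{equation}\label{means}
\E[y]=\tfrac{31}{40},\quad\E[c]=\tfrac{11}{40},\quad\E[d]=\tfrac{61}{40},\quad\E[(y-1)_+]=\tfrac1{20}.
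\end{equation}

\begin{proposition}\label{quartic}
If every root of $\psi$ has multiplicity at most two, then $(Y,B)$ is strictly balanced.
\end{proposition}

\begin{proof}
We work on the minimal resolution. Over each root $x$ there is a $(-1)$-curve $\ell_x$ meeting $B$ once. Over a double root there is also a $(-2)$-curve $f_x$, which meets $\ell_x$ once and is disjoint from $B$. Let $\lambda_{xx'}$ be the strict transform of the line through two distinct roots, and set
\[
T_x:=\sum_{x'\neq x\text{ simple}}\lambda_{xx'}+\sum_{x'\neq x\text{ double}}(2\lambda_{xx'}+f_{x'}).
\]
Fix $w$ and a point $p$ of its centre. Let $D$ be an $m$-basis type divisor compatible with $w$ and $\ord_B$. Write $D=a_0B+D'$, where $a_0=\frac{31}{40}+o(1)$.

\noindent\underline{\textbf{Step 1}}\\
For $Z=B$ we have $y=n(u)+r$, $P\cdot B=d$ and $N=(y-1)_+E$. So at every point $q\in B$,
\begin{equation}\label{onB}
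\sigma_2(q)\leq\tfrac{61}{80}+\tfrac2{20}=\tfrac{69}{80},\qquad(D'\cdot B)_q\leq\tfrac{69}{80}+o(1).
\end{equation}
Since $\Sigma(\ord_B)=\frac{31}{40}$, Lemma \ref{flag} settles the case $p\in B$.

\noindent\underline{\textbf{Step 2}}\\
Assume $p\in f_x$, and take $Z=f_x$. Then $r\leq1+b$ and
\[
N=(r-b)_+\ell_x+(r-1)_+T_x,\qquad P\cdot Z=2r-(r-b)_+-3(r-1)_+.
\]
Indeed, $P$ is orthogonal to the components of $N$. The classes $G_1:=h-f_x-\ell_x$ and $G_2:=B+\ell_x$ are nef. At $r=b$, $1$, $1+b$, the class $P$ equals $(1-b)h+b(G_1+G_2)$, $G_1+bG_2$, $(1-b)G_1$, respectively. So $P$ is nef throughout.

We find
\[
\E[r]=\tfrac{19}{20},\quad\E[(r-b)_+]=\tfrac{19}{80},\quad\E[(r-1)_+]=\tfrac{11}{80},\quad\E[\tfrac12P\cdot Z]=\tfrac58.
\]
The curves $\ell_x$ and $\lambda_{xx'}$ meet $Z$ at distinct points. Thus
\[
\sigma_2(p)\leq\tfrac58+\max\left\{\tfrac{19}{80},\tfrac{22}{80}\right\}=\tfrac9{10},
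\]
and Lemma \ref{flag} applies.

In the remaining cases we find $\varepsilon>0$ such that $(1+\varepsilon)D$ is log canonical at $p$ for $m\gg0$. This gives $(1+\varepsilon)\Sigma(w)\leq A_Y(w)$.

\noindent\underline{\textbf{Step 3}}\\
Assume that $p\in\ell_x$, and that $p$ lies neither on $B$ nor on $f_x$. Write $D'=a_1\ell_x+a_2f_x+D''$, where $D''$ contains neither curve and $a_2=0$ if $x$ is simple. By \eqref{onB}, we have $a_1\leq\frac{69}{80}+o(1)$. By inversion of adjunction, it suffices to bound
\[
D''\cdot\ell_x=1-a_0+a_1-a_2
\]
by a constant less than $1$.

If $x$ is double, then $0\leq D''\cdot f_x=2a_2-a_1$. Hence $a_1-a_2\leq\frac{69}{160}+o(1)$, which is enough.

If $x$ is simple, take $Z=\ell_x$. For $r\leq1$, the class $L_u-rZ$ is nef and $P\cdot Z=b+r$. For $r>1$, we have $N\geq(r-1)T_x$, so $P\cdot Z\leq2-3(r-1)$. Therefore
\begin{align*}
\Sigma(\ord_Z)&=1-\E[(1-r)_+]+\E[(r-1)_+]\\
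&\leq1-\frac{13}{40}+\frac35\int_0^{2/3}z(2-3z)\,dz=\frac{55}{72}<\frac{31}{40}.
\end{align*}
Since $a_1\leq\Sigma(\ord_Z)+o(1)$, this case follows.

\noindent\underline{\textbf{Step 4}}\\
Assume that $p$ lies neither on $B$ nor on an exceptional curve. The image $\Delta\subset\pr^2$ of $(1+\varepsilon)D'$ has degree $(1+\varepsilon)(3-2a_0)$, which is less than $2$ for small $\varepsilon$. Suppose that $\Delta$ is not klt at $p$. Add a general line and apply the connectedness theorem. We see that $\Delta$ has a component of coefficient at least $1$, necessarily a line. So it suffices to show that $\Sigma(\ord_\lambda)\leq\frac{149}{160}$ for every line $\lambda$.

Choose bases compatible with $\ord_\lambda$ and $\ord_B$. A section of order at least $zm$ along $\lambda$ gives an element of \eqref{piece} divisible by $(\lambda|_\Gamma)^{zm}$. The greatest common divisor of this form and $\psi^{cm}$ has degree at most $4cm$. So such elements span a subspace of dimension at most $(d-2z+4c)_+m+1$. Hence the mean of $z$ on the graded piece is at most $2c+d/4$ in the limit. By \eqref{means},
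\[
\Sigma(\ord_\lambda)\leq\tfrac{22}{40}+\tfrac{61}{160}=\tfrac{149}{160}.\qedhere
\]
\end{proof}

\begin{proposition}\label{defect4}
Let $X=X_\varphi$ be in the family 3.5, and let $e$ be the largest ramification index of $\varphi$ above $o$. Then $F$ has a balanced replacement with
\[
\kappa=\frac{11}{40}\left(1-\frac5{2e}\right)_+.
\]
\end{proposition}

\begin{proof}
If $e\leq2$, take $X_R$ itself. Assume $e\geq3$. Choose coordinates $x_0,x_1$ on $\Gamma$ so that the ramification point is $x_1=0$. The blown-up curve is given over $R$ by
\[
\psi=x_1^e\,g_1(x_0,x_1)-t\,g_2(x_0,x_1),
\]
where $g_1(1,0)$ and $g_2(1,0)$ are units. Put $t=t'^e$ and $x_1=t'x_1'$, and set $\psi':=\psi/t$. In the coordinates $x_0,x_1'$, the reduction of $\psi'$ has $e$ simple roots and a root $x_0=0$ of multiplicity $5-e\leq2$.

Regard $\pr^2$ as the Veronese plane of $\Gamma$. Blowing up $(\psi'=0)$ in the new coordinates gives a balanced replacement, by Proposition \ref{quartic}.

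Let $V$ and $V'$ be the lattices spanned by $x_0,x_1$ and $x_0,x_1'$. Then $\mi V=\frac1{2e}$ and $\mi\psi=1$. The filtration \eqref{piece} exists over $R$ and over $R'$. Its pieces are $\psi^{cm}\Sym^{dm}V$ twisted by a power of $\det V$. That power makes the total degree in $V$ zero, because homotheties of $V$ act trivially on anticanonical sections. So the piece has mean index $cm(\mi\psi-5\mi V)=cm(1-\frac5{2e})$. The assertion follows from $\E[c]=\frac{11}{40}$.
\end{proof}

\section{Fibrations of degree six}

A smooth sextic del Pezzo surface $Y$ is toric and K-polystable. Its toric boundary is the hexagon of $(-1)$-curves, and $\Aut^0(Y)$ is the torus.

\begin{lemma}\label{sextic}
Let $(Y,B)$ be a marked smooth sextic del Pezzo surface, where $B$ is either a smooth anticanonical curve or the sum of two opposite sides of the hexagon. Then $(Y,B)$ is balanced, and $\Sigma(w)=A_Y(w)$ only if $w$ is toric.
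\end{lemma}

\begin{proof}
We claim that $S(L_u;w)+n(u)w(B)\leq A_Y(w)$ for each $u<\tau$. In the first case, the left side is a convex combination of $S(-K_Y;w)$ and $w(B)$, and both are at most $A_Y(w)$.

In the second case we use the torus degeneration argument of \cite[\S 7]{BJ}. The space $W_{m,j}$ is spanned by the monomials of a centrally symmetric polygon. So the normalized divisor of its monomial basis is the toric boundary, which is log canonical. To a complete flag in $W_{m,j}$, attach the log canonical threshold of the normalized divisor of a general compatible basis. This function is lower semicontinuous and torus invariant, so it attains its minimum at a monomial flag. The minimum is therefore at least $1$, and the claim follows.

Since $n$ vanishes on an interval, $\Sigma(w)=A_Y(w)$ forces $S(-K_Y;w)=A_Y(w)$. By \cite[Theorem 4.1]{BX}, such a $w$ induces a special test configuration with Futaki invariant zero. It is a product by K-polystability, so $w$ is toric.
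\end{proof}

\begin{lemma}\label{monodromy}
Assume that $(M,n)$ is exhaustive and that $(X,M)_{\bar K}$ is as in Lemma \ref{sextic}. If the image of $\operatorname{Gal}(\bar K/K)$ in the symmetry group of the hexagon has order at least three, then $\beta(v)>0$ for every horizontal $v$.
\end{lemma}

\begin{proof}
Let $w$ be an extension of $v$. As in Theorem \ref{criterion}, we have $S_X(v)\leq\Sigma_o(v)\leq\Sigma(w)\leq A_X(v)$, so we may assume that $w$ is toric. The stabilizer of a nonzero vector in the dihedral group has order at most two. Hence $w$ has a toric conjugate $w'\neq w$.

On sections defined over $K$, we have $v=w=w'$, and so $v=\min\{w,w'\}$. The filtration by $\min\{w,w'\}$ is monomial. On the anticanonical polygon, $w$ and $w'$ give distinct affine functions with the same mean, and their minimum has strictly smaller mean. Use this bound for the $j$ with $n_{m,j}=0$, which carry a positive proportion of $N_m$, and use $w$ for the other $j$. We get $\Sigma_o(v)<\Sigma(w)$.
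\end{proof}

\begin{proposition}\label{37}
Every smooth member of the family 3.7 is K-stable.
\end{proposition}

\begin{proof}
\noindent\underline{\textbf{Step 1}}\\
Let $C\subset W$ be the blown-up curve, let $M\simeq C\times\pr^1$ be the exceptional divisor, and let $\pi$ be given by the pencil defining $C$. Then $-K_X=2F+M$. Take $n$ of type (I).

The rulings of $M$ give the fixed part $(j-m)_+M$ of $|-mK_X-jF|$. Pushing forward to $W$ shows that the system is empty for $j>2m$. Moreover $L_u=(1-n(u))(-K_F)$. So $(M,n)$ is exhaustive, with $s=\frac{11}{16}$ and $\bar n=\frac1{16}$.

The curve $C\subset\pr^2\times\pr^2$ is cut out by a net of bilinear forms. The degenerate forms make up a plane cubic $\Delta$, and we claim that $\Delta$ is smooth. Suppose that $f$ is a singular point. If $f$ has corank one, then differentiating the determinant shows that its pair of kernel vectors lies on $C$. If the corank is larger, then the other two forms have a common zero on the product of the two projectivized kernels. In both cases $df$ vanishes at a point of $C$, a contradiction.

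The fibres of $\pi$ correspond to the lines through the point $[W]\notin\Delta$. So we get a triple cover $\Delta\to\pr^1$, whose discriminant has order $\mu\leq2$ at $o$. Since $\Delta$ is irreducible, the Galois group permutes transitively the three curves contracted by the first projection of $X_{\bar K}$. By Lemma \ref{monodromy}, $\beta(v)>0$ for horizontal $v$.

\noindent\underline{\textbf{Step 2}}\\
We construct a replacement for the function of type (O), for which the marking plays no role. Let $V_1,V_2$ be the lattices of linear forms on the two planes, and let $U\subset V_1\otimes V_2$ be the pencil defining $X_R$. Over some $K'$ we can diagonalize the pencil, so that it is spanned by $x_0y_0-x_1y_1$ and $x_1y_1-x_2y_2$. These coordinates give a constant family of smooth sextic surfaces, which is a balanced replacement of type (O). Let $\kappa_0$ be its defect.

Put $\lambda:=\mi{V_1}+\mi{V_2}$ and $\omega:=\mi U-\lambda$. The discriminant is a map $(\det U)^6\to(\det V_1\otimes\det V_2)^4$, so $12\omega=\mu$ by \eqref{lines}. With $S_m:=\Sym^mV_1\otimes\Sym^mV_2$, we have the Koszul resolution
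\[
0\to\det U\otimes S_{m-2}\to U\otimes S_{m-1}\to S_m\to H^0(X_R,\sO(m,m))\to0.
\]
The last module has rank $\rho=3m^2+3m+1$ and index $m\lambda\rho-2m^3\omega$. By adjunction,
\[
-K_{X_R/R}=\sO(1,1)\otimes\det U\otimes(\det V_1\otimes\det V_2)^{-1}.
\]
Thus $\kappa_0=2\omega-\frac23\omega=\frac\mu9\leq\frac29$.

\noindent\underline{\textbf{Step 3}}\\
Let $v(F)=1$, and put $\alpha:=A_X(v)-1+\kappa_0$. Let $\Sigma_o^{\mathrm O}(v)$ be the invariant $\Sigma_o(v)$ for the type (O). By Proposition \ref{replace}, $0\leq\Sigma_o^{\mathrm O}(v)\leq\alpha$.

We also have $v(M)\leq\alpha$. This is clear if $v(M)=0$, and otherwise it holds because $F+M$ has normal crossings near $M$.

Over $R$, the divisor $M$ is the zero locus of an anticanonical section $\sigma$, and
\[
\Lambda_{m,j}=\sigma^{n_{m,j}}H^0\bigl(X_R,-(m-n_{m,j})K_{X_R/R}\bigr).
\]
Hence $\Sigma_o(v)\leq\frac{15}{16}\Sigma_o^{\mathrm O}(v)+\frac1{16}v(M)\leq\alpha$. By Lemma \ref{reduce}, $\beta(v)\geq\frac5{16}-\frac29>0$.
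\end{proof}

For the family 3.2 we use its fibration in sextic surfaces, and not the one in cubic surfaces.

\begin{proposition}\label{32}
Every smooth member of the family 3.2 is K-stable.
\end{proposition}

\begin{proof}
\noindent\underline{\textbf{Step 1}}\\
The ambient toric fourfold has coordinates $t_0,t_1$ of class $F$, coordinates $s_0,s_1$ of class $G$, a coordinate $z$ of class $M$, and coordinates $x_0,x_1$ of class $M+F+G$. The class of $X$ is $2M+2G+3F$, and $-K_X=M+2G+F$. The equation of $X$ is
\[
f_t(x_0,x_1,z_0,z_1)=0,\qquad z_i:=zs_i.
\]
Here $f_t$ is a quadratic form, and the coefficients of $x_ix_j$, $x_iz_j$, $z_iz_j$ have degrees $1$, $2$, $3$ in $(t_0,t_1)$. Put $g_t:=f_t(x_0,x_1,0,0)$. The divisor $M=(z=0)\subset X$ is $C\times\pr^1$, where $C=(g_t=0)\subset\pr^1\times\pr^1$. The curve $C$ is irreducible of bidegree $(2,1)$, hence smooth.

Let $\pi$ be given by $(t_0:t_1)$. A general fibre is the blowup of a quadric surface at its two points on the line $z_0=z_1=0$. The divisor $M$ cuts out the two exceptional curves, which are opposite sides of the hexagon.

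Take $n$ of type (II). The curves $\gamma=C\times\{\mathrm{pt}\}$ satisfy $F\cdot\gamma=2$, $M\cdot\gamma=-1$ and $-K_X\cdot\gamma=1$. They give the fixed part $(2j-m)_+M$. For $j>m$, the residual class is negative on the fibres of $X\to\pr^1\times\pr^1$. With $a:=1-n(u)$, we have $L_u=aM+2G$ and $L_u^2=8a-2a^2$. So $(M,n)$ is exhaustive, and $s=\frac{45}{112}$.

\noindent\underline{\textbf{Step 2}}\\
The scheme $(f_t=0)\subset\pr^3_R$ is regular. Indeed, off the line $z_0=z_1=0$ it is an open subset of $X_R$, and its intersection with that line is the regular curve $C_R$. Diagonalizing $f_t$ and $g_t$ over $R$, we conclude that
\[
\mu_1:=\ord\det f_t\leq1,\qquad\mu_2:=\ord\det g_t\leq1.
\]
Thus $\det f_t$ has eight simple zeros on $\pr^1$, and $\det g_t$ has two. They define distinct quadratic extensions of $K$. The first splits the two rulings of the quadric, and the second splits the two exceptional curves. So the Galois group acts on the hexagon through a group of order at least four. By Lemma \ref{monodromy}, $\beta(v)>0$ for horizontal $v$.

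\noindent\underline{\textbf{Step 3}}\\
Over some $K'$, complete the squares and write $f_t=x_0'x_1'-z_0'z_1'$, where $z_0',z_1'$ span the same space as $z_0,z_1$. Blowing up $z_0'=z_1'=0$ on this constant quadric gives a balanced replacement, by Lemma \ref{sextic}.

Let $V$ be the lattice of linear forms on $\pr^3_R$, let $V_1\subset V$ be spanned by $z_0,z_1$, and let $V_2:=V/V_1$. Put $\lambda_i:=\mi{V_i}$. The form $f_t$ is primitive in both models. Applying \eqref{lines} to the two determinants gives
\[
\lambda_1+\lambda_2=-\frac{\mu_1}4,\qquad\lambda_2=-\frac{\mu_2}4.
\]
Let $J_{p,q}$ be the lattice of forms of degree $p+q$ vanishing to order at least $q$ along the line. It is filtered with pieces $\Sym^iV_2\otimes\Sym^{p+q-i}V_1$ for $0\leq i\leq p$. Up to terms of lower degree,
\[
\ind J_{p,q}=(\lambda_1+\lambda_2)\left(\frac{p^4}{12}+\frac{p^3q}3\right)+\lambda_1\frac{p^2q^2}2.
\]
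By adjunction, for $(p,q)=(am,(2-a)m)$ with $a=1-n(j/m)$, we have
\[
\Lambda_{m,j}=\bigl(J_{p,q}/f_tJ_{p-2,q}\bigr)\otimes(\det V)^{-m}.
\]
Its rank is $(4a-a^2)m^2+O(m)$, and
\[
\ind\Lambda_{m,j}=-m^3\left(\left(2a^2-\tfrac23a^3\right)\lambda_1+\left(8a-6a^2+\tfrac43a^3\right)\lambda_2\right)+O(m^2).
\]
Since $\int_0^1a^i\,du=\frac34,\frac23,\frac58$ for $i=1,2,3$, we get
\[
\kappa=-\frac{11}{28}\lambda_1-\frac{17}{14}\lambda_2=\frac{11\mu_1+23\mu_2}{112}\leq\frac{34}{112}<\frac{67}{112}=1-s.
\]
Theorem \ref{criterion} completes the proof.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{37} and \ref{32}, only the family 3.6 remains. Horizontal valuations have $\beta>0$, by Proposition \ref{quintic} and Theorem \ref{criterion} (2). For $v$ centred in a fibre $F$, Proposition \ref{defect5} and Theorem \ref{criterion} (1) give
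\[
\beta(v)\geq\left(\frac{21}{88}-\frac9{44}\right)v(F)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $k:=\deg\varphi$. Horizontal valuations have $\beta>0$, by Propositions \ref{quintic} and \ref{quartic}. For $v$ centred in a fibre $F$, Propositions \ref{defect5} and \ref{defect4} give
\[
\frac{\beta(v)}{v(F)}\geq
\begin{cases}
\dfrac{3-\mu}{18}&\text{if }k=4,\\[2mm]
\dfrac{11}{80}-\dfrac{11}{40}\left(1-\dfrac5{2e}\right)_+&\text{if }k=5.
\end{cases}
\]
The right side is nonnegative, and it vanishes only if $\varphi$ is totally ramified above $o$. This proves K-semistability and (1).

If there are two totally ramified points, then $\varphi(x)=x^k$ in suitable coordinates. Denote this threefold by $X_*$. The reductive group $\mathbb{G}_m\rtimes\mathbb{Z}/2\mathbb{Z}$ acts on $X_*$ and has no fixed point on the base $\pr^1$. So every invariant divisorial valuation is horizontal, and $X_*$ is K-polystable. Its automorphism group is infinite, so it is not K-stable. This proves (3).

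If there is exactly one such point, write $\varphi(x)=x^k/g(x)$ with $g(0)=1$. The maps $x^k/g(\epsilon x)$, $\epsilon\in\mathbb{A}^1$, define a test configuration of $X_\varphi$ with central fibre $X_*$. Its Futaki invariant vanishes because $X_*$ is K-semistable.

By the Hurwitz formula, $\varphi$ has at least three ramification points. The group $\Aut^0(X_\varphi)$ descends to $\pr^1\times\pr^2$, preserves the blown-up curve and fixes these points, so it is trivial. Hence $X_\varphi\not\simeq X_*$, and the test configuration is not a product. This proves (2).
\end{proof}

\end{document}
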